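\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\HI}{H_{\mathrm{Ising}}}
\newcommand{\DGS}{\mathcal{D}_{\mathrm{GS}}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Forward quantum annealing on the Chimera graph is universal\\[4pt]
\large Limits on classical models for excited states and degenerate ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simulated quantum annealing (SQA) and a classical rotor model reproduce the success probabilities of the D-Wave One, but not its full distributions over excited states and degenerate ground states. This left open whether some other efficient classical model describes a quantum annealer completely. We prove that for an ideal, coherent annealer there is none unless $\mathsf{BQP}=\mathsf{BPP}$. A single forward anneal on the Chimera graph, with a uniform transverse field and a schedule fixed in advance, can execute any quantum circuit with polynomial overhead. The linear schedule suffices, as does every analytic forward schedule. The previous universality theorem for a global transverse field required non-monotonic pulses tailored to the circuit. On our instances the ground states are known explicitly and are reached with probability close to one, while the distribution among them is the output of the circuit. A variant encodes the answer in the excited state energies. With no complexity assumption, we also exhibit instances on which the heat-bath versions of SQA and the rotor model are at nearly maximal distance from the annealer, for every temperature and number of sweeps. The results require coherent evolution and couplings of inverse-polynomial precision.
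\end{abstract}

\section{Introduction}
\label{sec:intro}

A D-Wave processor is programmed by choosing an annealing time and an Ising Hamiltonian
\begin{equation}
\HI=\sum_{(i,j)}J_{ij}\sigma^z_i\sigma^z_j+\sum_i h_i\sigma^z_i\ ,\qquad |J_{ij}|,|h_i|\le 1\ ,
\end{equation}
on the Chimera graph. In the standard forward mode everything else is fixed: a uniform transverse field is lowered once, and the spins are read out. Whether a classical algorithm can efficiently imitate the output has been debated since the first large experiments. The success probabilities of the D-Wave One (DW1) on random instances agree with SQA \cite{Boixo}, and also with the rotor model of Shin, Smith, Smolin and Vazirani (SSSV) \cite{SSSV}. Albash, R{\o}nnow, Troyer and Lidar \cite{ARTL} then compared the distributions over excited energies and over degenerate ground states, and found that neither model accounts for all the data. Their evidence was numerical, concerned these two models, and depended in part on the simulation parameters. They posed the problem of finding an efficient and accurate model for quantum annealers.

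Later experiments have rejected particular models more sharply \cite{Consistency,King22}. A claim of beyond-classical performance \cite{King25} is being tested against new simulation methods \cite{Wiersema,Perez}. Such comparisons exclude one algorithm at a time. There are also rigorous obstructions to path-integral Monte Carlo for specially built stoquastic Hamiltonians \cite{HF}, and lower bounds against all classical algorithms when the Hamiltonian is given by an oracle \cite{GHV,Leng}. These do not concern explicit Ising instances with the standard driver.

One way to exclude all efficient models at once is to show that the dynamics is universal for quantum computation. Stoquastic evolution in excited states can be universal \cite{JGL}, which is one motivation for diabatic annealing \cite{CL}. For the transverse-field Ising model, the known constructions use controls that a forward anneal lacks. Zheng \textit{et al.}\ \cite{Zheng} use site-dependent transverse fields and a prepared input state. Barch \textit{et al.}\ \cite{Barch} use time-dependent longitudinal terms. Imoto \textit{et al.}\ \cite{Imoto} realize gates through degenerate ground states by combining forward and reverse sweeps with an additional longitudinal control. The strongest result, and the closest to ours, is due to Werner \cite{Werner}. He proved universality with a static $\HI$ and one global transverse field, provided that the field follows a non-monotonic pulse sequence compiled from the circuit. The forward anneal was left open.

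Here we settle the forward case, on the Chimera graph and with a schedule that does not depend on the circuit. It follows that, unless $\mathsf{BQP}=\mathsf{BPP}$, each of the two distance measures of Ref.~\cite{ARTL} separates the ideal annealer from every efficient classical model. This holds even when the success probability is known beforehand.

The mechanism is as follows. A cluster of three spins can be given a narrow avoided crossing at a chosen value of the transverse field, where its susceptibility is sharply peaked. We couple two copies of the cluster, with opposite signs, to two slowly tunneling logical qubits. The first-order effects cancel, and the second-order effect is a short pulse that applies a gate. Static local fields thus schedule an entire circuit.

Several ingredients are borrowed. The crossings are of the perturbative kind studied by Amin and Choi \cite{AC}. Ferromagnetic chains serve as logical qubits in Ref.~\cite{BH}. Mediator spins, and the device of moving a computation through fresh qubits, appear in Ref.~\cite{OT}. Leng \textit{et al.}\ \cite{Leng} also turn a more complicated Hamiltonian path into a linear one, in an adiabatic oracle setting with a tailored driver. Our unconditional result combines monotone coupling \cite{Holley}, which was applied to world lines in Ref.~\cite{MW}, with the idea of using interference as a signature of coherent annealing \cite{MCL}.

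Section~\ref{sec:models} defines the annealer and the models. Section~\ref{sec:inst} describes the instances and states the universality theorem. Sections~\ref{sec:energy} and~\ref{sec:GS} treat energy distributions and ground state distributions. The theorem is proved in Section~\ref{sec:deriv}, and Section~\ref{sec:conc} collects the conclusions and their limitations.

\section{The annealer and the models}
\label{sec:models}

The ideal annealer starts with $N$ qubits in the state $\ket{+}^{\otimes N}$, evolves in $s=t/t_a\in[0,1]$ according to
\begin{equation}
i\psi'(s)=t_aH(s)\psi(s)\ ,\qquad H(s)=-A(s)\sum_i\sigma^x_i+B(s)\HI\ ,
\label{eq:H}
\end{equation}
and then measures every $\sigma^z_i$. Qubits that an instance does not use are inactive.

We fix the schedule once and for all. We assume that $B\in C^2[0,1]$, that $B(0)=0$, that $B>0$ on $(0,1]$, and that
\begin{equation}
A(s)=(1-s)^pA_1(s)
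\end{equation}
for an integer $p\ge1$ and a strictly positive $A_1\in C^2[0,1]$. This includes $A=1-s$, $B=s$. It also includes every schedule, analytic on $[0,1]$, in which $A$ decreases to zero and $B$ increases from zero. Put $\Gamma=A/B$ and $q=1/p$. Differentiating $\Gamma^q=(1-s)(A_1/B)^q$ shows that near $s=1$ we may use $\Gamma$ as the variable, with
\begin{equation}
B\,|ds|=\omega\,\Gamma^{q-1}\left[1+O(\Gamma^q)\right]|d\Gamma|\ ,\qquad \omega=qB(1)\left[B(1)/A_1(1)\right]^q\ .
\label{eq:measure}
\end{equation}
We take the number $\omega$ to be efficiently computable. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on the schedule and may change from line to line. We will often use Duhamel's bound: two unitary propagators differ in norm by at most the integrated norm of the difference of their generators.

An \emph{efficient model} is any randomized classical algorithm that receives $(h,J,t_a)$ and returns a spin configuration, in time polynomial in $t_a$ and the input length. SSSV and SQA with polynomial resources are examples. In SSSV each qubit is an angle $\theta_i\in[0,\pi]$, the Boltzmann weight is
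\begin{equation}
\exp\Big[\beta A\sum_i\sin\theta_i-\beta B\,\HI(\cos\theta)\Big]\ ,
\label{eq:SSSV}
\end{equation}
and the output is the sign of $\cos\theta_i$. In SQA each qubit is a world line of $n_\tau$ spins $m_{i\tau}=\pm1$, and the weight is
\begin{equation}
\exp\Big[J_\perp\sum_{i,\tau}m_{i\tau}m_{i,\tau+1}-\frac{\beta B}{n_\tau}\sum_\tau \HI(m_\tau)\Big]\ ,\qquad J_\perp=-\frac12\ln\tanh\frac{\beta A}{n_\tau}\ge0\ .
\label{eq:SQA}
\end{equation}

In the \emph{heat-bath} version of these models, each step redraws one rotor, or any block of world-line spins, from its conditional Boltzmann distribution. We allow any finite sequence of steps chosen in advance, with arbitrary $\beta,A>0$ and $B\ge0$ at each step. The initial rotors or world lines are independent and identically distributed. SQA is read out on a fixed or uniformly random slice. If the instance consists of disjoint copies of one graph, all copies receive the same sequence of updates, as in ordinary sweeps. This class contains heat-bath simulated annealing ($n_\tau=1$), and also exact sampling of Eq.~\eqref{eq:SQA} at any freeze-out point.

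\section{Ising instances that carry a circuit}
\label{sec:inst}

\subsection{Grid circuits}

We write $X,Y,Z$ for the Pauli matrices of logical qubits. A \emph{$Z$-gate} on qubits $u,v$ is
\begin{equation}
\exp\left[i\left(\alpha_0Z_uZ_v+\alpha_1Z_u+\alpha_2Z_v\right)\right]\ ,
\label{eq:gate}
\end{equation}
and a \emph{$Y$-gate} is the same with $Y$ in place of $Z$. Shifting an angle by $\pi$ changes only the overall sign, so we take all angles in $[\pi,2\pi)$. A \emph{grid circuit} applies $M\ge1$ such gates $G_1,\dots,G_M$ to $\ket{+}^{\otimes L}$. Its $L$ qubits form a rectangular grid, each gate acts on an edge, and no edge is used more than three times.

\begin{lemma}
\label{lem:grid}
A circuit of one- and two-qubit gates with output $\ket{\chi}$ can be converted in polynomial time into a grid circuit with output $\ket{\chi}\otimes\ket{+\cdots+}$, up to a phase.
\end{lemma}

\begin{proof}
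The controlled-$Z$ is a $Z$-gate, and one-qubit gates are products of $Z$ and $Y$ rotations. Together these generate all two-qubit gates, including swaps. With the $n\ge2$ wires on a line, we can therefore write $\ket{\chi}=U_D\cdots U_1\ket{+}^{\otimes n}$, where each $U_j$ is a $Z$- or $Y$-gate on adjacent wires. We pad with identities so that $4$ divides $D$.

Take a grid with $n$ rows and columns $0,\dots,D$. Since $e^{i\pi(XX+YY+ZZ)/4}$ is the swap up to a phase, the two gates $e^{i\pi YY/4}e^{i\pi ZZ/4}$ send $\ket{\varphi}\ket{+}$ to $\ket{+}\otimes R\ket{\varphi}$, up to a fixed phase, where $R=e^{-i\pi X/4}$. For $j=0,\dots,D-1$, apply $R^jU_{j+1}R^{-j}$ in column $j$, with $R$ acting on every wire, and then move each wire to column $j+1$ in this way. Conjugation by $R$ exchanges $Z$-gates and $Y$-gates, so all these gates are allowed. Because $R^D=\pm1$, the last column ends in $\ket{\chi}$.
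\end{proof}

\subsection{Chains and switches on the Chimera graph}

Each logical qubit is represented by a \emph{chain} of $18$ spins. Each gate is represented by two identical \emph{switches} of three spins, labeled $+$ and $-$. Their Ising energies are
\begin{align}
H_{\rm ch}&=-\sum_{i=1}^{17}\sigma^z_i\sigma^z_{i+1}\ ,\\
H_{\rm sw}(g)&=-\sigma^z_1\sigma^z_2-\sigma^z_2\sigma^z_3+\tfrac12\sigma^z_1-(1-g)\sigma^z_2+\tfrac12\sigma^z_3\ .
\label{eq:sw}
\end{align}
Thus $N=18L+6M$. All remaining parameters are set by one small number $\gamma$. Let $\nu_k=8M-4k$ if $G_k$ is a $Z$-gate and $\nu_k=8M-4k+1$ if it is a $Y$-gate, and put
\begin{equation}
\Gamma_k=\gamma\left(\frac{\nu_k}{4M}\right)^{1/(18+q)},\qquad
t_a=\frac{(18+q)\pi M}{\omega\,\gamma^{18+q}}\ ,\qquad
\epsilon^2=\frac{\gamma^{2-q}}{4\omega t_a}\ .
\label{eq:par}
\end{equation}
Note that $\gamma\le\Gamma_k\le2\gamma$ and $\epsilon\le\gamma^{10}$. Gate $k$ will occur when $\Gamma$ passes through $\Gamma_k$.

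Suppose that $G_k$ acts on $u,v$ with angles $\alpha_0,\alpha_1,\alpha_2$. Let $\sigma^z_u$ and $\sigma^z_v$ be one spin from each of the two chains, specified below, and define
\begin{equation}
f_k=\left[\alpha_0\alpha_1\alpha_2\,(\Gamma_k/\gamma)^{2-q}\right]^{1/2}
\left(\frac{\sigma^z_u}{\alpha_2}+\frac{\sigma^z_v}{\alpha_1}+\frac{1}{\alpha_0}\right)\ .
\label{eq:f}
\end{equation}
Then $\|f_k\|\le C$ and
\begin{equation}
\tfrac12(\gamma/\Gamma_k)^{2-q}f_k^2=\text{const}+\alpha_0\sigma^z_u\sigma^z_v+\alpha_1\sigma^z_u+\alpha_2\sigma^z_v\ .
\label{eq:f2}
\end{equation}
With $\sigma^z_{k\pm}$ denoting spin $1$ of the two switches of gate $k$, the instance is
\begin{equation}
\HI=\sum_{\rm chains}H_{\rm ch}+\sum_{k,\pm}H_{\rm sw}^{(k\pm)}(\Gamma_k^2/2)+\epsilon V\ ,\qquad
V=\sum_k f_k\left(\sigma^z_{k+}-\sigma^z_{k-}\right)\ .
\label{eq:inst}
\end{equation}

We now place it on the Chimera graph. The unit cell $(y,x)$, in row $y$ and column $x$, is a complete bipartite graph between qubits $a_1,\dots,a_4$ and $b_1,\dots,b_4$. Each $a_i$ is also coupled to $a_i$ in the cells to the left and right, and each $b_i$ to $b_i$ in the cells above and below. For the logical qubit at grid position $(i,j)$, set $y=i+j$ and $x=4(i+3j)$. Its chain consists of
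\begin{itemize}
\item $a_1$ in the eight cells $(y,x),\dots,(y,x+7)$,
\item $b_1$ in the two cells $(y,x+7)$ and $(y+1,x+7)$,
\item $a_2$ in the eight cells $(y+1,x+7),\dots,(y+1,x+14)$.
\end{itemize}
Chains with equal $y$ have values of $x$ that differ by multiples of $8$. Chains with equal $x$ have values of $y$ that differ by multiples of $2$. Hence the chains are disjoint.

In row $y+1$, the chain of $(i,j)$ shares columns $x+8,x+9,x+10$ with the chain of $(i+1,j)$. It shares columns $x+12,x+13,x+14$ with the chain of $(i,j+1)$. Every edge of the grid thus has three cells of its own, and we assign one to each of its gates. In these cells the chains occupy only $a_1$ and $a_2$, which we take as the spins in Eq.~\eqref{eq:f}. The two switches are the paths $b_1a_3b_2$ and $b_3a_4b_4$. Their first spins are adjacent to both $a_1$ and $a_2$, as $V$ requires. All other couplers are set to zero.

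\subsection{The output of the anneal}

For $z\in\{0,1\}^L$, let $\hat z$ be the configuration in which all switch spins point down and all spins of chain $u$ equal $(-1)^{z_u}$.

\begin{theorem}
\label{thm:main}
There are constants $c,C$, depending only on the schedule, such that the following holds for every grid circuit whenever $N^2\gamma^q\le c$.
\begin{enumerate}
\item[(a)] Equation~\eqref{eq:inst} is a Chimera instance with $|h_i|,|J_{ij}|\le1$. Its ground states are exactly the $2^L$ configurations $\hat z$, and every other configuration is higher by at least $\gamma^2/2$.
\item[(b)] For some phase $\vartheta$, the anneal of duration $t_a$ ends in a state satisfying
\begin{equation}
\Big\|\psi(1)-e^{i\vartheta}\sum_z\bra{z}G_M\cdots G_1\ket{+}^{\otimes L}\,\ket{\hat z}\Big\|\le CN^2\gamma^q\ .
\label{eq:main}
\end{equation}
\end{enumerate}
\end{theorem}

An error $\eta$ is reached with $\gamma=(c\eta/N^2)^p$, so that
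\begin{equation}
t_a=O\big(N\,(N^2/\eta)^{18p+1}\big)\ ,
\label{eq:time}
\end{equation}
while $N$ does not depend on $\eta$. Together with Lemma~\ref{lem:grid}, this shows that the forward anneal is universal.

By Duhamel's bound, calibration errors of at most $c\eta/(Nt_a)$ in each $h_i$ and $J_{ij}$ change $\psi(1)$ by at most $\eta$. Hence $O(\log(N/\eta))$ bits per parameter suffice. We round the coefficients of $\epsilon f_k$ and the value of $g$ identically for the two switches of a gate, which leaves the set of ground states unchanged.

\section{Success probabilities and energy distributions}
\label{sec:energy}

Let $\Delta$ be the energy of the output configuration above the ground state energy. The success probability is the probability that $\Delta=0$. Following Ref.~\cite{ARTL}, we compare two distributions by the total variation distance $\mathcal{D}(\mu,\mu')=\frac12\sum|\mu-\mu'|$.

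\begin{corollary}
\label{cor:energy}
Unless $\mathsf{BQP}=\mathsf{BPP}$, no efficient model does either of the following.
\begin{enumerate}
\item[(a)] Reproduce the success probability of the annealer to within $1/3$ on all Chimera instances.
\item[(b)] Reproduce its distribution of $\Delta$ to within $\mathcal{D}\le1/5$ on all Chimera instances whose success probability lies in $[0.49,0.51]$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take a circuit that decides a given $\mathsf{BQP}$ language with error at most $10^{-3}$. We use Theorem~\ref{thm:main} with $\eta=10^{-3}$ and add at most two fields of size at most $2\kappa$, where $\kappa=c/t_a$. For small $c$ these change $\psi(1)$ by at most $10^{-3}$. Since $\kappa\ll\gamma^2$, the configurations $\hat z$ remain below all others.

For (a), add $-\kappa\sigma^z$ on one spin of the chain that carries the answer. The success probability is then at least $0.99$ or at most $0.01$, according to the answer. A constant number of samples from the model distinguishes the two cases.

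For (b), let the circuit also toss a fair coin and write two bits $(z_1,z_2)$. On tails it writes $(0,0)$. On heads it writes $(1,0)$ for ``yes'' and $(0,1)$ for ``no''. Add fields $-\kappa$ and $-2\kappa$ on one spin of each of these two chains, so that $\Delta(\hat z)=2\kappa(z_1+2z_2)$. The success probability lies in $[0.49,0.51]$ for either answer. The level $\Delta=2\kappa$ has probability at least $0.49$ for ``yes'' and at most $0.01$ for ``no''. In the model these probabilities are at least $0.29$ and at most $0.21$, so sampling again decides the language.
\end{proof}

\section{Ground state distributions}
\label{sec:GS}

Let $\DGS$ be the total variation distance between the outputs of the annealer and of a model, each conditioned on being a ground state. This is the ground subspace distance of Ref.~\cite{ARTL}, evaluated after readout.

\subsection{Arbitrary efficient models}

The instances of Theorem~\ref{thm:main} are trivial as optimization problems. A model that always returns $\hat z$ with $z=0$ matches both their success probability and their energy distribution to within $\eta$. All of the difficulty lies in which ground states are returned.

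\begin{corollary}
\label{cor:GS}
Consider the instances of Theorem~\ref{thm:main} with error $\eta\le0.01$, and an efficient model whose success probability on them is at least $1/\mathrm{poly}(N)$. If $\DGS\le1/3$ on all of them, then $\mathsf{BQP}=\mathsf{BPP}$. If merely $\DGS\le1-N^{-d}$ on all of them, for some fixed $d$, then integers can be factored in randomized polynomial time.
\end{corollary}

\begin{proof}
Ground states are easy to recognize, so the conditional distribution of the model can be sampled by rejection. By Eq.~\eqref{eq:main}, the conditional distribution of the annealer is within $2\eta$ of the output distribution of the circuit. If the circuit errs with probability at most $0.01$, the model therefore gives the correct answer with probability at least $2/3-0.03>1/2$. This proves the first claim.

For the second, use Shor's circuit \cite{Shor}, repeated until its failure probability is exponentially small in the input length. For large inputs this probability is below $N^{-d}/4$. With $\eta=\min(0.01,N^{-d}/8)$, a conditional sample of the model contains a factor with probability at least $N^{-d}/2$, and each candidate can be checked.
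\end{proof}

\subsection{An unconditional separation from heat-bath SQA and SSSV}

On an unfrustrated instance, a heat-bath model responds monotonically to the local fields. Theorem~\ref{thm:main} lets us make the annealer respond in the opposite direction.

\begin{theorem}
\label{thm:mono}
For every integer $\ell\ge1$ and every $\eta\in(0,1)$ there are a Chimera instance on $84\ell$ qubits, an annealing time polynomial in $\ell/\eta$, and a set $\mathcal S$ of ground states with the following property. The annealer ends in $\mathcal S$ with probability at least $1-\eta$. Every heat-bath version of SQA or SSSV ends in $\mathcal S$ with probability at most $4^{-\ell}$.
\end{theorem}

In particular, any such model with success probability at least $1/2$ has $\DGS\ge1-\eta-2\cdot4^{-\ell}$. This is so even if its temperature, schedule and number of sweeps are tuned to this very instance.

\begin{proof}
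Consider two logical qubits and a single $Y$-gate with $\alpha_0=\pi$ and $\alpha_1=\alpha_2=\alpha$. The instance has $42$ spins. Its logical qubit $u$ should end in $e^{i\alpha Y}\ket{+}$, which up to a sign is $\ket{0}$ for $\alpha=5\pi/4$ and $\ket{1}$ for $\alpha=7\pi/4$. Call these two instances I and II. Give them the same $\gamma$, and hence the same $t_a$, chosen for an error $\eta/(2\ell)$. Place $\ell$ copies of each side by side.

Let $\mathcal S$ be the set of ground states in which $\sigma^z_u=+1$ in every copy of I and $\sigma^z_u=-1$ in every copy of II. The copies evolve independently, so Theorem~\ref{thm:main} gives the claim for the annealer.

By Eq.~\eqref{eq:f}, I and II differ only in the constant term of $f_1$, which is larger in II. In both instances, reverse the three spins of the $+$ switch. For rotors this gauge transformation is $\theta\mapsto\pi-\theta$. The two instances then have the same couplings, all with $J_{ij}\le0$, and $h_i^{\rm II}\le h_i^{\rm I}$ for every $i$.

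Order configurations componentwise, by $\cos\theta_i$ or by $m_{i\tau}$. Start the two simulations in the same configuration, and suppose that II lies above I before some step. For a rotor update the conditional density is proportional to
\[
\exp\Big[\beta A\sin\theta_i-\beta B\Big(h_i+\sum_jJ_{ij}\cos\theta_j\Big)\cos\theta_i\Big]\ .
\]
The ratio of the density in II to that in I is nondecreasing in $\cos\theta_i$, so the two updates can be coupled to preserve the order. For an SQA update, the two conditional distributions are ferromagnetic Ising measures with equal couplings and ordered external fields. By Holley's theorem \cite{Holley}, such measures are stochastically ordered, so these updates can also be coupled to preserve the order.

By induction, the probabilities of reading $\sigma^z_u=+1$ obey $P_{\rm II}\ge P_{\rm I}$. Given the readout slice, the copies are independent. The probability of $\mathcal S$ is therefore at most $[P_{\rm I}(1-P_{\rm II})]^\ell\le[P_{\rm I}(1-P_{\rm I})]^\ell\le4^{-\ell}$.
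\end{proof}

\section{The circuit as a weak-coupling limit of the anneal}
\label{sec:deriv}

We now prove Theorem~\ref{thm:main}. Write $H=H_0+\tilde V$, where $\tilde V=\epsilon BV$ and $H_0$ describes the decoupled chains and switches in the transverse field. We first analyze these components. We then show that the early part of the anneal prepares $\ket{+}^{\otimes L}$, eliminate the switches from the late part, and identify the resulting pulses with the gates. The hypothesis implies that $N^2\gamma$ is small, which we use without further comment.

\subsection{A single chain and a single switch}
\label{sec:parts}

In this subsection energies are in units of $B$, so the transverse field is $\Gamma$. We take $\Gamma\le\Gamma_0$, where $\Gamma_0$ is a sufficiently small constant.

A chain conserves the parity $\prod_i\sigma^x_i$. Each parity sector has a nondegenerate lowest state, real and analytic in $\Gamma$. At $\Gamma=0$ these states are $(\ket{\uparrow\cdots\uparrow}\pm\ket{\downarrow\cdots\downarrow})/\sqrt2$. All other levels lie at least $1$ above this doublet, which we identify with the logical states $\ket{\pm}$. Within it the Hamiltonian is a constant plus $-\delta(\Gamma)X$. Each $\sigma^z_i$ is real and odd under parity, so its projection onto the doublet is $[1+O(\Gamma)]Z$.

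In the free-fermion solution of the open chain \cite{Pfeuty}, the single-particle energies are twice the singular values of the $18\times18$ matrix with $\Gamma$ on the diagonal and $1$ on the superdiagonal. Seventeen singular values are $1+O(\Gamma)$, and the product of all eighteen is $\Gamma^{18}$. Hence
\begin{equation}
\delta(\Gamma)=\Gamma^{18}\left[1+O(\Gamma)\right]\ .
\label{eq:delta}
\end{equation}

For a switch with $g=\Gamma=0$, the states $\uparrow\uparrow\uparrow$ and $\downarrow\downarrow\downarrow$ both have energy $-2$. Flipping spin $1$, $2$ or $3$ costs
\begin{equation}
(1,6,1)\ \text{ from }\uparrow\uparrow\uparrow\ ,\qquad (3,2,3)\ \text{ from }\downarrow\downarrow\downarrow\ ,
\label{eq:costs}
\end{equation}
and this accounts for the other six states. For $g=\Gamma_k^2/2$ the classical ground state is thus $\downarrow\downarrow\downarrow$, with gap $2g\ge\gamma^2$. Breaking a chain costs at least $2$. Moreover, $V$ vanishes when all switches point down, and $\|\epsilon V\|\le CN\gamma^{10}\le\gamma^2/2$. The bounds on $h_i$ and $J_{ij}$ can be read off from Eqs.~\eqref{eq:sw} and~\eqref{eq:inst}. This proves part (a).

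For a switch of gate $k$ at field $\Gamma$, let $\ket{n}$ be the eigenstates and $e_n$ the excitation energies. Define the response $r_k$ and the window $I_k$ by
\begin{equation}
r_k(\Gamma)=\sum_{n\ge1}\frac{|\bra{n}\sigma^z_1\ket{0}|^2}{e_n}\ ,\qquad I_k=\{\Gamma:|\Gamma-\Gamma_k|\le\gamma^{3/2}\}\ .
\end{equation}

\begin{lemma}
\label{lem:sw}
For small $\gamma$ we have $e_1\ge c\gamma^3$ on $[0,\Gamma_0]$, and
\begin{equation}
\int_{I_k}r_k\,d\Gamma=\frac1{\Gamma_k}+O(1)\ ,\quad
\int_{I_k}r_k|\Gamma-\Gamma_k|\,d\Gamma=O(\gamma)\ ,\quad
\int_{[0,\Gamma_0]\setminus I_k}r_k\Gamma^{q-1}d\Gamma=O(\gamma^{q-1})\ .
\label{eq:r}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ project onto the span of $\uparrow\uparrow\uparrow$ and $\downarrow\downarrow\downarrow$, and let $\tau^x,\tau^z$ be Pauli matrices on this span. Near $(\Gamma,g)=(0,0)$, the Schrieffer--Wolff rotation $e^S$ \cite{BDL} maps the two lowest levels exactly onto it. Here $S$ is real, analytic in $(\Gamma,g)$, block off-diagonal with respect to $\Pi$, and zero at $\Gamma=0$. The rotated Hamiltonian on the span is a constant plus $\xi\tau^z-\zeta\tau^x$.

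Conjugation by $\sigma^z_1\sigma^z_2\sigma^z_3$ reverses $\Gamma$ and acts as $\tau^z$ on the span. Thus $\xi$ is even in $\Gamma$ and $\zeta$ is odd. The linear term of $\zeta$ vanishes, since one flip does not connect the two states. At $g=0$, Eq.~\eqref{eq:costs} gives the second-order shifts $-\frac{13}{6}\Gamma^2$ and $-\frac76\Gamma^2$. Summing over the six orders of three flips gives the tunneling coefficient $\frac{13}{6}\cdot\frac76-(\frac13+\frac1{12}+\frac13)=\frac{16}{9}$. Therefore
\begin{equation}
\xi=\tfrac12(\Gamma_k^2-\Gamma^2)+O(\Gamma^4+\gamma^2\Gamma^2)\ ,\qquad
\zeta=\tfrac{16}{9}\Gamma^3\left[1+O(\Gamma^2+\gamma^2)\right]\ .
\label{eq:xi}
\end{equation}
The gap is $e_1=2\Omega$, with $\Omega=(\xi^2+\zeta^2)^{1/2}$. For $\Gamma\ge\gamma/2$ we have $\zeta\ge c\gamma^3$, and for $\Gamma\le\gamma/2$ we have $\xi\ge c\gamma^2$. This proves the bound on $e_1$.

Since $\sigma^z_1$ commutes with $\Pi$, the term linear in $S$ drops out of $\Pi e^S\sigma^z_1e^{-S}\Pi=\tau^z+O(\Gamma^2)$. The six higher levels contribute $O(1)$ to $r_k$. Hence
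\begin{equation}
r_k=\frac{[\zeta/\Omega+O(\Gamma^2)]^2}{2\Omega}+O(1)=\left[1+O(\Gamma)\right]\frac{\zeta^2}{2\Omega^3}+O(1)\ .
\label{eq:rform}
\end{equation}
The last step uses $2\Gamma^2\zeta/\Omega^2\le\Gamma\zeta^2/\Omega^3+\Gamma^3/\Omega$ and $\Omega\ge\zeta\ge\Gamma^3$.

Put $x=\Gamma-\Gamma_k$ and $\zeta_k=\frac{16}{9}\Gamma_k^3$. In $I_k$, Eq.~\eqref{eq:xi} gives
\[
\xi=-\Gamma_kx\left[1+O(|x|/\gamma)\right]+O(\gamma\zeta_k)\ ,\qquad \zeta=\zeta_k\left[1+O(\gamma+|x|/\gamma)\right]\ .
\]
It follows that
\[
r_k=\left[1+O(\gamma+|x|/\gamma)\right]\rho(x)+O(1)\ ,\qquad \rho(x)=\frac{\zeta_k^2}{2(\Gamma_k^2x^2+\zeta_k^2)^{3/2}}\ .
\]
Direct integration yields
\[
\int_{I_k}\rho\,dx=\frac1{\Gamma_k}\Big(1+\frac{\zeta_k^2}{\Gamma_k^2\gamma^3}\Big)^{-1/2}=\frac1{\Gamma_k}+O(1)\ ,\qquad
\int_{\mathbb R}\rho\,|x|\,dx=\frac{\zeta_k}{\Gamma_k^2}=O(\gamma)\ .
\]
These give the first two estimates.

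On $[\gamma/2,4\gamma]\setminus I_k$ we have $|\xi|\ge c\gamma|x|$, so $r_k\le C\gamma^3|x|^{-3}+C$. The integral of this bound over that set is $O(1)$. Below $\gamma/2$ and above $4\gamma$ we have $|\xi|\ge c\Gamma^2$, so $r_k\le C$. The third estimate follows.
\end{proof}

The pulse produced by gate $k$ will have the envelope $w_k(s)=2t_a\epsilon^2B(s)\,r_k(\Gamma(s))$. By Eqs.~\eqref{eq:measure} and~\eqref{eq:par},
\[
w_k\,|ds|=\tfrac12\gamma^{2-q}\,\Gamma^{q-1}\left[1+O(\Gamma^q)\right]r_k\,|d\Gamma|\ .
\]
We use $I_k$ also for the corresponding interval of $s$, and $I_k^c$ for its complement within $\Gamma\le\Gamma_0$. Lemma~\ref{lem:sw} then gives
\begin{equation}
\int_{I_k}w_k\,ds=\tfrac12(\gamma/\Gamma_k)^{2-q}+O(\gamma^q)\ ,\quad
\int_{I_k}w_k|\Gamma-\Gamma_k|\,ds=O(\gamma^2)\ ,\quad
\int_{I_k^c}w_k\,ds=O(\gamma)\ .
\label{eq:w}
\end{equation}

\subsection{The early part of the anneal}

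Define $s_*$ by $\Gamma(s_*)=\gamma^{1/3}$. On $[0,s_*]$ the ground state of $H_0$ is unique and has gap at least $c\gamma^6$. For $\Gamma\le\Gamma_0$ this follows from Eq.~\eqref{eq:delta} and Lemma~\ref{lem:sw}, since $B\ge c$ there. For $\Gamma\ge\Gamma_0$ we have $A\ge c$. Each component is then a matrix of fixed size whose ground state is unique by the Perron--Frobenius theorem, and compactness in $(s,g)$ gives a constant gap. Since $\|\tilde V\|\le CN\gamma^{10}$, the gap of $H$ is also at least $c\gamma^6$, and the ground states of $H$ and $H_0$ differ by $O(N\gamma^4)$.

We use the following consequence of Theorem~3 of Ref.~\cite{JRS}. Suppose that $H(s)$ is $C^2$ and has a unique ground state with gap at least $E$. A system that starts in this state stays in it, up to a phase and an error at most
\[
\frac{C}{t_a}\max_s\left(\frac{\|H'\|+\|H''\|}{E^2}+\frac{\|H'\|^2}{E^3}\right)\ .
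\]
Here $\|H'\|,\|H''\|\le CN$, so the error at $s_*$ is $O(N^2\gamma^{-18}/t_a)=O(N^2\gamma^q)$.

For $s\ge s_*$, let $W_{\rm c}(s)$ be the isometry that maps the $L$ logical qubits onto the doublets of the chains. Let $\phi(s)$ be the product of the switch ground states, chosen real and continuous in $s$. Put $W=W_{\rm c}\otimes\phi$. We have shown that, up to a phase,
\begin{equation}
\psi(s_*)=W(s_*)\ket{+}^{\otimes L}+O(N^2\gamma^q)\ .
\label{eq:early}
\end{equation}
At the end of the anneal, $W(1)\ket{z}=\ket{\hat z}$ up to a common sign.

\subsection{Elimination of the switches}

From now on $s\in[s_*,1]$. Write $H_0=H_{\rm c}+H_{\rm s}$ for the chain and switch parts. Subtracting scalar functions of $s$, which affects only the global phase, we arrange that
\begin{equation}
H_{\rm s}\phi=0\ ,\qquad H_{\rm c}W_{\rm c}=W_{\rm c}K_0\ ,\qquad K_0=-B\delta\sum_uX_u\ .
\end{equation}
By Eq.~\eqref{eq:delta}, $\|K_0\|\le CN\gamma^6$. Consequently $H_{\rm c}\ge c$ on the orthogonal complement of the range of $W_{\rm c}$, and $H_0\ge c\gamma^3$ on the range of $Q=1-WW^\dagger$.

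Two cancellations are exact. Reality and parity give $W^\dagger W'=0$. The two switches of a gate have the same magnetization, which gives $W^\dagger VW=0$. Thus $QW'=W'$ and $QVW=VW$. We also have $\|H_0'\|,\|K_0'\|\le CN$. Differentiating the eigenvalue equation of each component twice, with the chains treated in their parity sectors, gives
\begin{equation}
\|W'\|,\|Q'\|\le CN\gamma^{-3}\ ,\qquad \|W''\|\le CN^2\gamma^{-6}\ .
\end{equation}

For an operator $F(s)$ from the logical space to the physical space, define
\begin{equation}
\cR(F)=\int_0^\infty e^{-\lambda H_0}QF\,e^{\lambda K_0}\,d\lambda\ .
\end{equation}
This is the unique solution $T=QT$ of $H_0T-TK_0=QF$. Differentiating these two relations gives
\[
(1-Q)T'=Q'T\ ,\qquad QT'=\cR\big((QF)'-H_0'T+TK_0'\big)\ .
\]
Therefore
\begin{equation}
\|\cR(F)\|\le C\gamma^{-3}\|F\|\ ,\qquad \|\cR(F)'\|\le C\gamma^{-3}\left(\|F'\|+N\gamma^{-3}\|F\|\right)\ .
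\label{eq:R}
\end{equation}

We now dress the encoding by setting $\Psi=W+\Psi_1+\Psi_2$, where
\begin{equation}
\Psi_1=-\cR(\tilde VW)\ ,\qquad \Psi_2=\cR\big(iW'/t_a-\tilde V\Psi_1\big)\ .
\end{equation}
Since $\|\tilde V\|,\|\tilde V'\|\le CN\epsilon$ and $\epsilon^2\le C/t_a$, Eq.~\eqref{eq:R} gives
\begin{equation}
\|\Psi_1\|\le \frac{CN\epsilon}{\gamma^{3}}\ ,\quad
\|\Psi_1'\|\le \frac{CN^2\epsilon}{\gamma^{6}}\ ,\quad
\|\Psi_2\|\le \frac{CN^2}{t_a\gamma^{6}}\ ,\quad
\|\Psi_2'\|\le \frac{CN^3}{t_a\gamma^{9}}\ .
\label{eq:Psi}
\end{equation}
Let $\bar f_k$ be $f_k$ with $Z_u,Z_v$ in place of $\sigma^z_u,\sigma^z_v$, and put
\begin{equation}
K_2=-\frac1{t_a}\sum_kw_k\bar f_k^{\,2}\ .
\end{equation}
Substituting the equations satisfied by $\Psi_1$ and $\Psi_2$ yields the exact identity
\begin{align}
H\Psi-\frac{i}{t_a}\Psi'-\Psi(K_0+K_2)
={}&W\big(W^\dagger\tilde V\Psi_1-K_2\big)\nonumber\\
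&+\tilde V\Psi_2-(\Psi_1+\Psi_2)K_2-\frac{i}{t_a}(\Psi_1+\Psi_2)'\ .
\label{eq:res}
\end{align}
We must bound $t_a$ times the integrated norm of the right-hand side. Equation~\eqref{eq:w} gives $t_a\int\|K_2\|\,ds\le CN$. Using Eq.~\eqref{eq:Psi}, $\epsilon\le\gamma^{10}$ and $1/t_a\le C\gamma^{18}$, we find that the second line contributes $O(N^3\gamma^4)$.

For the first line, subtract the common magnetization from both $\sigma^z_{k+}$ and $\sigma^z_{k-}$, which leaves $V$ unchanged. Then $VW$ is a sum of terms, in each of which exactly one switch is excited. Since $H_0$ preserves the set of excited switches, there are no cross terms, and
\begin{equation}
W^\dagger\tilde V\Psi_1=-2\epsilon^2B^2\sum_k\sum_{n\ge1}|\bra{n}\sigma^z_1\ket{0}|^2\int_0^\infty e^{-\lambda Be_n}\,
W_{\rm c}^\dagger f_ke^{-\lambda H_{\rm c}}f_kW_{\rm c}\,e^{\lambda K_0}\,d\lambda\ ,
\label{eq:second}
\end{equation}
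where $\ket{n}$ and $e_n$ refer to a switch of gate $k$. Let $\tilde f_k=W_{\rm c}^\dagger f_kW_{\rm c}=\bar f_k+O(\Gamma)$. Splitting the chain space into the range of $W_{\rm c}$ and its complement gives
\[
W_{\rm c}^\dagger f_ke^{-\lambda H_{\rm c}}f_kW_{\rm c}=\tilde f_ke^{-\lambda K_0}\tilde f_k+O(e^{-c\lambda})\ .
\]
In addition,
\[
\big\|\tilde f_ke^{-\lambda K_0}\tilde f_ke^{\lambda K_0}-\tilde f_k^{\,2}\big\|\le C\lambda\|K_0\|e^{2\lambda\|K_0\|}\ .
\]
Because $Be_n\ge c\gamma^3\ge4\|K_0\|$, the integral in Eq.~\eqref{eq:second} equals
\[
\frac{\tilde f_k^{\,2}}{Be_n}+O\big(\|K_0\|\gamma^{-6}+1\big)=\frac{\bar f_k^{\,2}+O(\Gamma)}{Be_n}+O(N)\ .
\]
The squared matrix elements in Eq.~\eqref{eq:second} sum to at most $1$ for each $k$. Hence
\[
t_a\big\|W^\dagger\tilde V\Psi_1-K_2\big\|\le C\sum_k\Gamma w_k+CN^2t_a\epsilon^2\ .
\]
By Eq.~\eqref{eq:w} and $t_a\epsilon^2\le C\gamma$, the integral of this bound is $O(N^2\gamma)$.

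Now let $\chi(s)$ solve
\begin{equation}
i\chi'=t_a(K_0+K_2)\chi\ ,\qquad \chi(s_*)=\ket{+}^{\otimes L}\ .
\label{eq:eff}
\end{equation}
By Eq.~\eqref{eq:res}, $\Psi\chi$ satisfies the Schr\"odinger equation~\eqref{eq:H} up to a source term whose integrated norm is $O(N^2\gamma)$. The true evolution is unitary, so this also bounds the accumulated error. Using Eq.~\eqref{eq:early} and $\|\Psi-W\|=O(N^2\gamma^7)$ at both ends, we obtain, up to a phase,
\begin{equation}
\psi(1)=W(1)\chi(1)+O(N^2\gamma^q)\ .
\label{eq:late}
\end{equation}

\subsection{From pulses to gates}

It remains to solve Eq.~\eqref{eq:eff}. The term $K_0$ rotates all logical qubits about $X$. By Eqs.~\eqref{eq:measure}, \eqref{eq:par} and~\eqref{eq:delta}, the phase it has still to accumulate at time $s$ is
\begin{equation}
\Phi(s)=t_a\int_s^1B\delta\,ds'=\pi M(\Gamma/\gamma)^{18+q}\left[1+O(\Gamma^q)\right]\ .
\end{equation}
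The values $\Gamma_k$ were chosen so that, in the window $I_k$,
\begin{equation}
|\Phi-\pi\nu_k/4|\le CM\left(\gamma^q+|\Gamma-\Gamma_k|/\gamma\right)\ .
\label{eq:Phi}
\end{equation}
Pass to the rotating frame $\tilde\chi=e^{i\Phi\sum_uX_u}\chi$. Then $\tilde\chi(s_*)=\ket{+}^{\otimes L}$ up to a phase, $\tilde\chi(1)=\chi(1)$, and
\begin{equation}
\tilde\chi'=i\sum_kw_k(s)F_k(\Phi(s))\,\tilde\chi\ ,\qquad F_k(\Phi)=e^{i\Phi\sum_uX_u}\,\bar f_k^{\,2}\,e^{-i\Phi\sum_uX_u}\ .
\end{equation}
Each $F_k$ acts on two qubits, so $F_k$ and $dF_k/d\Phi$ are bounded by a constant.

We make two replacements and control them by Duhamel's bound. First, set $w_k$ to zero outside $I_k$, which costs $O(M\gamma)$ by Eq.~\eqref{eq:w}. Second, replace $\Phi$ by $\pi\nu_k/4$ inside $I_k$, which costs $O(M^2\gamma^q)$ by Eqs.~\eqref{eq:w} and~\eqref{eq:Phi}.

Since $\Gamma_k-\Gamma_{k+1}\ge c\gamma/M>2\gamma^{3/2}$, the windows are disjoint and are met in the order $k=1,\dots,M$. By Eq.~\eqref{eq:w}, window $k$ now applies
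\[
\exp\left[\tfrac i2(\gamma/\Gamma_k)^{2-q}F_k(\pi\nu_k/4)\right]+O(\gamma^q)\ .
\]
Finally, $e^{i\Phi X}Ze^{-i\Phi X}=Z\cos2\Phi+Y\sin2\Phi$. At $\Phi=\pi\nu_k/4$ this is $Z$ if $\nu_k\equiv0$ and $Y$ if $\nu_k\equiv1\pmod 4$. By Eq.~\eqref{eq:f2}, the exponential is therefore $G_k$ up to a phase. Thus $\chi(1)=G_M\cdots G_1\ket{+}^{\otimes L}+O(M^2\gamma^q)$ up to a phase. Inserting this into Eq.~\eqref{eq:late} proves part (b) of Theorem~\ref{thm:main}. \qed

\section{Summary and Conclusions}
\label{sec:conc}

Reference~\cite{ARTL} gave evidence that two particular classical models miss the excited state and ground state statistics of an annealer whose success probabilities they match. For the ideal annealer we have proved the following.
\begin{itemize}
\item One forward anneal on the Chimera graph is universal for quantum computation. Only $h$, $J$ and $t_a$ depend on the circuit, so the non-monotonic control of Ref.~\cite{Werner} is unnecessary.
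\item Unless $\mathsf{BQP}=\mathsf{BPP}$, no efficient classical model reproduces its energy distributions or its ground state distributions, even when the success probability is known.
\item Unless factoring is classically easy, every efficient model that finds the ground states has a ground subspace distance above $1-N^{-d}$ on some instance, for each fixed $d$.
\item Heat-bath SQA and SSSV fail unconditionally on one explicit family, for all temperatures, schedules and numbers of sweeps.
\end{itemize}

The entire computation takes place when $A/B$ is already small. It was suggested in Ref.~\cite{ARTL} that the late part of an anneal may erase earlier quantum effects, either because of the instances or because of the schedule. In a closed system, no schedule in our class forces the output to be classically reproducible.

These results have several limitations. They concern coherent evolution and specially designed instances with local fields. They neither supply nor exclude a model of the noisy DW1 on random $\pm1$ instances. The precision must improve polynomially with $N$, and the polynomials are large. For the linear schedule, Eq.~\eqref{eq:time} gives $t_a=O(N^{39}\eta^{-19})$, which we have not tried to optimize. Theorem~\ref{thm:mono} relies on monotonicity, so Metropolis updates, including those of the original SSSV model, are covered only by the conditional corollaries. The same applies to SQA read out on its lowest-energy slice.

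Finally, the state remains in a narrow band of low-lying levels but does not follow the instantaneous ground state. The anneal is diabatic in the sense of Ref.~\cite{CL}, and we make no claim about strictly adiabatic stoquastic evolution. It remains open whether forward annealing is still universal with couplings of fixed precision, or in contact with a bath of fixed strength.

\end{document}
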